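\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.05in,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks,unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tp}{\mathsf{T}}

\title{Sharp Bounds for Unique Triangle Decompositions and for Defining Sets of One-Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

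\begin{document}
\maketitle

\begin{abstract}
We prove that the largest number of edges in a graph on $v$ vertices with a
unique decomposition into triangles is $3\lfloor((v-1)^2+4)/8\rfloor$, for
every $v$. Hence every defining set of a Steiner triple system of order
$v\ge7$ contains more than a quarter of the blocks. We also prove that the
least number of edges whose colors determine a one-factorization of $K_{2n}$
is $\lfloor n^2/2\rfloor$, for every $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are finite and simple, with at least one vertex. A \emph{triangle
decomposition} of a graph is a partition of its edge set into triangles. How
many edges can a graph on $v$ vertices have if it admits exactly one such
partition? Put
\[
  \tau(v)\coloneqq\Bigl\lfloor\frac{(v-1)^2+4}{8}\Bigr\rfloor .
\]
There are $\tau(v)$ three-element subsets of $\{1,\dots,v\}$ with sum
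$\lfloor3(v+1)/2\rfloor$. They are edge-disjoint triangles, and their union has
no other triangle decomposition. We show that this example is optimal, even
among the graphs for which the number of decompositions is merely odd.

\begin{theorem}\label{thm:main}
A graph on $v$ vertices with an odd number of triangle decompositions has at
most $3\tau(v)$ edges. For every $v\ge1$ there is a graph on $v$ vertices with
$3\tau(v)$ edges and exactly one triangle decomposition.
\end{theorem}

The question comes from the theory of defining sets, initiated for designs by
Gray~\cite{Gray} and surveyed in~\cite{DMRS,Keedwell}. A \emph{Steiner triple
system} of order $v$ is a triangle decomposition of $K_v$, and its $v(v-1)/6$
triangles are called \emph{blocks}. A set of blocks is a \emph{defining set} if
no other system on the same points contains it. Grannell, Griggs and
Wallace~\cite{GGW} constructed systems with defining sets containing
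asymptotically a quarter of the blocks. The union of the blocks outside a
defining set has a unique triangle decomposition, so Theorem~\ref{thm:main}
gives the following bound for every order.

\begin{corollary}\label{cor:sts}
Every defining set of a Steiner triple system of order $v$ has at least
\[
  \frac{v(v-1)}6-\tau(v)\ \ge\ \frac{(v+5)(v-3)}{24}
\]
blocks. For $v\ge7$ this is more than a quarter of all the blocks.
\end{corollary}

For $v=9$ and $v=13$ the bound gives $4$ and $8$, which are the known minimum
sizes; see~\cite{DMRS}.

Defining sets of edge colorings, whose minimal instances are also called
critical sets, are considered in~\cite{BK,Keedwell}. By a
\emph{one-factorization} of a $k$-regular graph we mean a proper coloring of
its edges with the colors $1,\dots,k$; thus the factors carry labels. A set of
edges is a \emph{defining set} of a one-factorization if no other
one-factorization of the graph gives these edges the same colors. Here we
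determine the minimum size exactly.

\begin{theorem}\label{thm:factor}
Let $k\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item In a $k$-regular graph, every coloring of fewer than
$\lfloor(k+1)^2/8\rfloor$ edges extends to an even number of
one-factorizations.
\item A one-factorization with a defining set of exactly
$\lfloor(k+1)^2/8\rfloor$ edges exists in $K_{k+1}$ if $k$ is odd, and in
$K_{k+2}$ minus a perfect matching if $k$ is even.
\end{enumerate}
In particular, the minimum size of a defining set, over all one-factorizations
of $K_{2n}$, is $\lfloor n^2/2\rfloor$.
\end{theorem}

Parity was used by Thomason~\cite{Thomason} to show that an edge coloring is
not unique. For the related critical sets of Latin squares, Hatami and
Qian~\cite{HQ} derived a quadratic lower bound from a decomposition theorem for
dense graphs. Our argument is algebraic. We attach to each edge a variable with
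square zero, in characteristic two, and form the sum of the monomials of all
triangles. After suitable quadratic terms are added, this sum lies in the
square of an ideal with few generators. If there are $g$ generators, then a
graph with $3m>3g/2$ edges has an even number of decompositions.

Section~\ref{sec:count} proves this criterion and reduces both parity
statements to the construction of such ideals. Section~\ref{sec:triangles}
constructs the ideal for triangle decompositions, and Section~\ref{sec:colors}
the one for edge colorings. Section~\ref{sec:examples} shows that the bounds
are attained, and Section~\ref{sec:conclusion} states what remains open for
Steiner triple systems.

\section{The count of decompositions and its parity}\label{sec:count}

We write $[v]\coloneqq\{1,\dots,v\}$. Let $E$ be a finite set and let $\cT$ be
a family of three-element subsets of $E$. A \emph{$\cT$-partition} of a set
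$F\subseteq E$ is a partition of $F$ into members of $\cT$. When $E$ is the
edge set of $K_v$ and $\cT$ consists of its triangles, the $\cT$-partitions of
$F$ are the triangle decompositions of the graph with edge set $F$.

\subsection{Decompositions as terms of a product}\label{subsec:product}

We work in the commutative ring
\[
  R\coloneqq\F[x_e:e\in E]/(x_e^2:e\in E),
\]
which has a basis over $\F$ consisting of the monomials
$x_S\coloneqq\prod_{e\in S}x_e$ with $S\subseteq E$. Let $\mm$ be the ideal
generated by the variables. Squaring is additive in characteristic two, so
\begin{equation}\label{eq:square}
  a^2=0\qquad\text{for every }a\in\mm .
\end{equation}
In particular, every element of $1+\mm$ is invertible. The \emph{cubic} of the
family $\cT$ is
\[
  \omega_{\cT}\coloneqq\sum_{S\in\cT}x_S .
\]

Let $z$ be a further variable, subject to no relation. Every $f\in\mm^2$ has a
unique expansion $f=\sum_{|S|\ge2}c_Sx_S$ with $c_S\in\F$, and we put
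\[
  \Gamma(f)\coloneqq\prod_{|S|\ge2}(1+z\,c_Sx_S)\in R[z].
\]
This is the generating function of the divided powers of $f$, a classical
construction in exterior algebra; see~\cite[Appendix~A2.4]{Eisenbud}. We prove
all the properties of it that we use.

\begin{lemma}[Counting by a coefficient]\label{lem:coefficient}
Let $f=\omega_{\cT}+q$, where $q$ is a sum of monomials of degree two, and let
$F\subseteq E$ have $3m$ elements. Modulo two, the number of $\cT$-partitions
of $F$ is the coefficient of $z^mx_F$ in $\Gamma(f)$.
\end{lemma}

\begin{proof}
Modulo two, this coefficient counts the sets of $m$ monomials of $f$ with
product $x_F$. Each monomial of $f$ has degree at most three, and $x_F$ has
degree $3m$. Thus all $m$ monomials come from $\omega_{\cT}$, and their product
is $x_F$ precisely when the corresponding members of $\cT$ partition $F$.
\end{proof}

Although $\Gamma(f)$ is defined through the monomials of $f$, it can be
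computed from any expression of $f$ as a sum of products of two elements of
$\mm$.

\begin{lemma}[Product formula]\label{lem:product}
If $a_1,b_1,\dots,a_s,b_s\in\mm$, then
\[
  \Gamma(a_1b_1+\dots+a_sb_s)=\prod_{i=1}^{s}(1+z\,a_ib_i).
\]
\end{lemma}

\begin{proof}
We have $(1+zx_S)^2=1$ for $S\ne\emptyset$. Hence
$\Gamma(f+f')=\Gamma(f)\Gamma(f')$ for all $f,f'\in\mm^2$, and it is enough to
treat one product $ab$. Write $a=\sum_i\alpha_i$ and $b=\sum_j\beta_j$ as sums
of nonconstant monomials. Each $\alpha_i\beta_j$ is zero or a monomial of
degree at least two, so
\[
  \Gamma(ab)=\prod_i\prod_j(1+z\,\alpha_i\beta_j)
  =\prod_i(1+z\,\alpha_ib)=1+z\,ab .
\]
The second equality uses $\alpha_i^2=0$. The third uses $b^2=0$, which holds
by~\eqref{eq:square}.
\end{proof}

\subsection{The parity criterion}\label{subsec:criterion}

The last step in the next proof is the pigeonhole comparison between ordinary
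powers and Frobenius powers of an ideal, familiar from the theory of
$F$-purity; compare~\cite{Fedder}.

\begin{lemma}[Parity criterion]\label{lem:criterion}
Let $I\subseteq\mm$ be an ideal generated by $g$ elements. Suppose that $I^2$
contains an element $f$ of degree at most three whose part of degree three is
$\omega_{\cT}$. If a set $F\subseteq E$ with $3m$ elements has an odd number of
$\cT$-partitions, then $2m\le g$.
\end{lemma}

\begin{proof}
Since $f\in\mm^2$, it has no constant or linear terms. Thus
Lemma~\ref{lem:coefficient} applies, and the coefficient of $z^m$ in
$\Gamma(f)$ is a nonzero element of $R$. On the other hand, $f$ is a sum of
products $a_ib_i$ with $a_i,b_i\in I$. By Lemma~\ref{lem:product} the same
coefficient lies in $I^{2m}$, so $I^{2m}\ne0$. A product of more than $g$
generators of $I$ repeats a generator and vanishes by~\eqref{eq:square}.
Therefore $2m\le g$.
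\end{proof}

\subsection{Reduction to the construction of two ideals}\label{subsec:reduction}

We apply the criterion to two families. The first consists of the triangles of
a complete graph.

\begin{proposition}[Triangles]\label{prop:triangles}
Let $E$ be the edge set of $K_v$ and let $\cT$ be the family of its triangles.
For every even $\ell$ with $0\le2\ell\le v$, the hypothesis of
Lemma~\ref{lem:criterion} holds with
\[
  g=\binom{\ell}{2}+\binom{v-\ell}{2}.
\]
\end{proposition}

The second family describes edge colorings. Giving the color $c$ to the edge
$ab$ uses up that edge and the color $c$ at both of its ends.

\begin{proposition}[Colored edges]\label{prop:colors}
Let $E$ be the disjoint union of the edge set of $K_v$ and the set
$[v]\times[k]$. Let $\cT$ consist of the sets $\{ab,(a,c),(b,c)\}$, where $ab$
is an edge and $c\in[k]$. For every even $\ell$ with $0\le\ell\le v$, the
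hypothesis of Lemma~\ref{lem:criterion} holds with
\[
  g=k\ell+2\binom{v-\ell}{2}.
\]
\end{proposition}

These propositions are proved in Sections~\ref{sec:triangles}
and~\ref{sec:colors}.

\begin{proof}[Proof of the bound in Theorem~\ref{thm:main}, assuming
Proposition~\ref{prop:triangles}]
A graph with an odd number of triangle decompositions has at least one, so it
has $3m$ edges for some integer $m$. Take $\ell=2\lfloor v/4\rfloor$ and put
$d\coloneqq v-2\ell\in\{0,1,2,3\}$. Lemma~\ref{lem:criterion} gives
\[
  m\le\frac12\binom{\ell}{2}+\frac12\binom{v-\ell}{2}
  =\frac{(v-1)^2+d^2-1}{8}.
\]
For $d\le2$ this implies $m\le\tau(v)$. For $d=3$ we have
$(v-1)^2\equiv4\pmod8$, so the right-hand side is $\tau(v)+\frac12$, and again
$m\le\tau(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}\textup{(i)}, assuming
Proposition~\ref{prop:colors}]
Let $G$ be a $k$-regular graph on $[v]$, and suppose that a coloring of $t$ of
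its edges has an odd number of extensions. Then this coloring is proper and $v$
is even. Let $F$ consist of the uncolored edges of $G$ and of the pairs $(a,c)$
such that no edge at $a$ has yet received the color $c$. Its size is
\[
  |F|=(vk/2-t)+(vk-2t)=3m,\qquad\text{where }m\coloneqq vk/2-t .
\]
In a one-factorization every color occurs exactly once at every vertex. Hence
the extensions correspond bijectively to the $\cT$-partitions of $F$.

Let $r$ be an integer nearest to $(k+1)/4$. Then $0\le2r\le k+1\le v$, so we
may take $\ell=v-2r$. Lemma~\ref{lem:criterion} gives
$vk-2t\le k(v-2r)+2r(2r-1)$, that is,
\[
  t\ge r(k+1-2r)=\frac{(k+1)^2-(k+1-4r)^2}{8}.
\]
The right-hand side is an integer and $(k+1-4r)^2\le4$. It therefore equals
$\lfloor(k+1)^2/8\rfloor$.
\end{proof}

\begin{example}\label{ex:small}
We have $\tau(6)=3$ and $\tau(7)=5$. The octahedron has six vertices and $12$
edges, so its number of triangle decompositions must be even; it is two. The
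graphs $K_7$ and $K_7$ minus a triangle have $21$ and $18$ edges, and they have
$30$ and $6$ decompositions. The five triples
\[
  \{-1,0,1\},\quad\{-2,0,2\},\quad\{-3,0,3\},\quad\{-3,1,2\},\quad\{-2,-1,3\}
\]
form the only decomposition of their union, which has seven vertices and $15$
edges.
\end{example}

\section{The triangle cubic of an alternating matrix}\label{sec:triangles}

A square matrix over $R$ is \emph{alternating} if it is symmetric with zero
diagonal. If $A$ is alternating, then so is $UAU^{\tp}$ for every matrix $U$ of
compatible size, since the terms of each diagonal entry cancel in pairs.
Congruences between matrices are read entry by entry. For even $\ell\ge0$ let
$J$ be the $\ell\times\ell$ adjacency matrix of the perfect matching
$\{1,2\},\dots,\{\ell-1,\ell\}$. It is alternating and invertible. The case
$\ell=0$ is included, with the usual conventions for empty matrices.

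\subsection{Splitting off an invertible block}\label{subsec:schur}

Both ideals come from the following form of the Schur complement.

\begin{lemma}\label{lem:schur}
Let $U_0$ be a $v\times\ell$ matrix over $\F$ whose first $\ell$ rows form the
identity matrix. Let $X$ be an alternating $v\times v$ matrix over $R$ with
$X\equiv U_0JU_0^{\tp}\pmod{\mm}$. Then
\[
  X=UAU^{\tp}+M,
\]
where $A$ is an alternating $\ell\times\ell$ matrix, $U\equiv U_0\pmod{\mm}$,
and $M$ is an alternating matrix with entries in $\mm$ whose first $\ell$ rows
and columns are zero.
\end{lemma}

\begin{proof}
Let $P$ consist of the first $\ell$ columns of $X$, and let $A$ consist of the
first $\ell$ rows of $P$. Modulo $\mm$ we have $P\equiv U_0J$ and $A\equiv J$.
Thus $\det A\in1+\mm$, so $A$ is invertible. Put $U\coloneqq PA^{-1}$. Then
$U\equiv U_0$, and the first $\ell$ rows of $U$ form the identity matrix.
Consequently the first $\ell$ columns of $UAU^{\tp}$ form the matrix $UA=P$.
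The alternating matrix $M\coloneqq X-UAU^{\tp}$ therefore vanishes in its first
$\ell$ columns and rows, and $M\equiv X-U_0JU_0^{\tp}\equiv0\pmod{\mm}$.
\end{proof}

\subsection{A trace identity}\label{subsec:trace}

For a symmetric $v\times v$ matrix $Y$ over a commutative ring, put
\[
  \omega(Y)\coloneqq\sum_{a<b<c}Y_{ab}Y_{ac}Y_{bc}.
\]
If the diagonal of $Y$ is zero, then $\tr(Y^3)=6\,\omega(Y)$. This relation
says nothing about $\omega(Y)$ in characteristic two, so we first divide by two
over the integers.

\begin{lemma}[Trace identity]\label{lem:trace}
Let $A$ be an alternating $\ell\times\ell$ matrix and $U$ a $v\times\ell$
matrix over $R$. Put $Y\coloneqq UAU^{\tp}$ and $T\coloneqq U^{\tp}U$, and let
$I_T$ be the ideal generated by the entries of $T$. If the diagonal of $Y^2$ is
zero, then $\omega(Y)\in I_T^3$.
\end{lemma}

\begin{proof}
First let $A$ and $T$ be symmetric matrices of indeterminates over $\Z$, except
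that the diagonal of $A$ is zero. In the sum
\[
  \tr\bigl((AT)^3\bigr)=\sum_{i_1,\dots,i_6}
  A_{i_1i_2}T_{i_2i_3}A_{i_3i_4}T_{i_4i_5}A_{i_5i_6}T_{i_6i_1},
\]
the involution
$(i_1,i_2,i_3,i_4,i_5,i_6)\mapsto(i_2,i_1,i_6,i_5,i_4,i_3)$ preserves the
summand. Its fixed points have $i_1=i_2$ and contribute zero. Hence
$\tr((AT)^3)=2h(A,T)$ for a polynomial $h$ with integer coefficients that is
homogeneous of degree three in the entries of $T$.

Next let the entries of $U$ be further indeterminates over $\Z$, and put
$T=U^{\tp}U$ and $Y=UAU^{\tp}$. Then $\tr(Y^3)=\tr((AT)^3)=2h(A,T)$. The
diagonal entries of $Y$ are $Y_{aa}=2d_a$, where
$d_a\coloneqq\sum_{i<j}A_{ij}U_{ai}U_{aj}$. Let $D$ be the diagonal matrix with
entries $d_a$. The matrix $Y-2D$ has zero diagonal and agrees with $Y$
elsewhere, so
\[
  6\,\omega(Y)=\tr\bigl((Y-2D)^3\bigr)
  =2h(A,T)-6\tr(DY^2)+12\tr(D^2Y)-8\tr(D^3).
\]
Divide this polynomial identity by two and reduce it modulo two. The result is
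\[
  \omega(Y)=h(A,T)+\sum_{a=1}^{v}d_a\,(Y^2)_{aa}.
\]
This identity over $\F$ may be evaluated at the matrices $A$ and $U$ in the
statement. The sum then vanishes by assumption, and $h(A,T)\in I_T^3$.
\end{proof}

\subsection{The ideal}\label{subsec:ideal}

\begin{proof}[Proof of Proposition~\ref{prop:triangles}]
Let $U_0$ be the $v\times\ell$ matrix whose $i$-th column has ones in the rows
$i$ and $\ell+i$ and zeros elsewhere; this is possible because $2\ell\le v$.
Over $\F$ its column sums are zero and $U_0^{\tp}U_0=0$. Let $X$ be the
alternating matrix with entries
\[
  X_{ab}\coloneqq(U_0JU_0^{\tp})_{ab}+x_{ab}\qquad(a\ne b),
\]
and put $f\coloneqq\omega(X)$. Then $f$ has degree at most three, and its part
of degree three is $\omega_{\cT}$.

Write $X=Y+M$ with $Y=UAU^{\tp}$ as in Lemma~\ref{lem:schur}, and put
$T\coloneqq U^{\tp}U$. Since $U\equiv U_0\pmod{\mm}$, the entries of $T$ and
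the column sums of $U$ lie in $\mm$. The row sums of $Y$ are linear
combinations of these column sums, so they lie in $\mm$ as well.
By~\eqref{eq:square},
\begin{equation}\label{eq:diagonals}
  T_{ii}=\Bigl(\sum_aU_{ai}\Bigr)^2=0
  \qquad\text{and}\qquad
  (Y^2)_{aa}=\Bigl(\sum_bY_{ab}\Bigr)^2=0 .
\end{equation}
Let $I\subseteq\mm$ be the ideal generated by the entries of $T$ and $M$. Both
matrices are alternating, and the first $\ell$ rows and columns of $M$ vanish.
Thus $I$ is generated by $\binom{\ell}{2}+\binom{v-\ell}{2}$ elements.

To see that $f\in I^2$, expand $\omega(Y+M)$. The terms containing at least two
entries of $M$ lie in $I^2$. Since $Y$ has zero diagonal, the other terms give
\[
  f\equiv\omega(Y)+\sum_{a<b}M_{ab}\,(Y^2)_{ab}\pmod{I^2}.
\]
The entries of $Y^2=UATAU^{\tp}$ lie in $I$, so the sum lies in $I^2$. Finally,
$\omega(Y)\in I^3$ by Lemma~\ref{lem:trace} and~\eqref{eq:diagonals}.
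\end{proof}

\begin{example}\label{ex:four}
Let $v=4$ and $\ell=2$. The entries $X_{12},X_{14},X_{23},X_{34}$ have constant
term $1$ and square $1$, while $X_{13}=x_{13}$ and $X_{24}=x_{24}$ have square
$0$. The two generators of $I$ are
\[
  T_{12}=X_{13}X_{23}+X_{14}X_{24},\qquad
  M_{34}=X_{34}+X_{12}(X_{13}X_{24}+X_{14}X_{23}).
\]
Direct multiplication gives $\omega(X)=X_{14}X_{23}\,T_{12}M_{34}\in I^2$.
\end{example}

\section{The cubic of colored edges}\label{sec:colors}

For edge colorings the cubic is linear in the edge variables, and
Lemma~\ref{lem:schur} alone suffices.

\begin{proof}[Proof of Proposition~\ref{prop:colors}]
Write $x_{ab}$ for the variable of the edge $ab$ and $y_{ac}$ for the variable
of the pair $(a,c)$. Let $U_0$ be the $\ell\times\ell$ identity matrix followed
by $v-\ell$ zero rows. Let $X$ be the alternating matrix with
$X_{ab}\coloneqq(U_0JU_0^{\tp})_{ab}+x_{ab}$ for $a\ne b$, and put
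\[
  f\coloneqq\sum_{c=1}^{k}\ \sum_{a<b}X_{ab}\,y_{ac}y_{bc}.
\]
This element has degree at most three, and its part of degree three is
$\omega_{\cT}$.

Write $X=UAU^{\tp}+M$ as in Lemma~\ref{lem:schur}, and define elements of $\mm$
by
\[
  w_{ic}\coloneqq\sum_{a=1}^{v}U_{ai}\,y_{ac},\qquad
  s_{ab}\coloneqq\sum_{c=1}^{k}y_{ac}y_{bc}.
\]
Since $y_{ac}^2=0$, we have
\[
  w_{ic}w_{jc}=\sum_{a<b}(U_{ai}U_{bj}+U_{aj}U_{bi})\,y_{ac}y_{bc}.
\]
Also $(UAU^{\tp})_{ab}=\sum_{i<j}A_{ij}(U_{ai}U_{bj}+U_{aj}U_{bi})$. Together
these give
\[
  f=\sum_{c=1}^{k}\ \sum_{i<j}A_{ij}\,w_{ic}w_{jc}
  +\sum_{\ell<a<b}M_{ab}\,s_{ab}.
\]
Hence $f\in I^2$, where $I\subseteq\mm$ is generated by the $k\ell$ elements
$w_{ic}$ and the $2\binom{v-\ell}{2}$ elements $M_{ab}$ and $s_{ab}$ with
$\ell<a<b\le v$.
\end{proof}

\section{Attaining the bounds}\label{sec:examples}

In both constructions a sum of squares has the same value for all solutions and
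vanishes for the intended one. This is an instance of the additivity argument
of discrete tomography~\cite{FLRS}.

\subsection{Triples with a fixed sum}\label{subsec:sum}

\begin{proof}[Proof of the existence statement in Theorem~\ref{thm:main}]
If $v=2s+1$, let $V\coloneqq\{-s,\dots,s\}$ and $\sigma\coloneqq0$. If $v=2s$,
let $V\coloneqq[2s]$ and $\sigma\coloneqq3s+1$. Two elements of a triple with
sum $\sigma$ determine the third, so the three-element subsets of $V$ with sum
$\sigma$ are edge-disjoint triangles. Let $G_v$ be their union, with vertex set
$V$.

For every triangle decomposition $\mathcal D$ of $G_v$,
\[
  \sum_{\{a,b,c\}\in\mathcal D}(a+b+c-\sigma)^2
  =2\sum_{\{a,b\}\in E(G_v)}ab
  +\sum_{a\in V}\frac{\deg a}{2}\,(a^2-2\sigma a)
  +\frac{|E(G_v)|}{3}\,\sigma^2 .
\]
The right-hand side does not depend on $\mathcal D$, and the left-hand side is
zero for the decomposition that defines $G_v$. Hence every triangle of every
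decomposition has sum $\sigma$, and the decomposition is unique.

We count the triangles through the ordered solutions of $a+b+c=\sigma$ in $V$.
For $v=2s+1$ there are $\sum_{a=-s}^{s}(2s+1-|a|)=3s^2+3s+1$ solutions. Of
these, $2\lfloor s/2\rfloor+1$ have $a=b$, and one has $a=b=c$. The number of
triangles is therefore
\[
  \frac{3s^2+3s+1-3\bigl(2\lfloor s/2\rfloor+1\bigr)+2}{6}
  =\Bigl\lceil\frac{s^2}{2}\Bigr\rceil=\tau(2s+1).
\]
For $v=2s$ there are $\binom{3s}{2}-3\binom{s}{2}=3s^2$ solutions. Of these,
$s$ have $a=b$, and none has $a=b=c$. The number of triangles is
$(3s^2-3s)/6=\tau(2s)$.
\end{proof}

\subsection{The cyclic one-factorization}\label{subsec:cyclic}

The next construction is the symmetric form of the classical critical set in a
cyclic Latin square, which consists of two opposite corner triangles;
see~\cite{CvR,DMRS}.

\begin{proof}[Proof of Theorem~\ref{thm:factor}\textup{(ii)}]
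Let $n\ge1$, $s\coloneqq n-1$ and $V\coloneqq\{-s,\dots,s\}$. We use $V$ as the
set of colors and $V\cup\{\infty\}$ as the vertex set of $K_{2n}$. Record a
one-factorization by the symmetric array $L$ on $V\times V$ in which $L(a,b)$
is the color of the edge $\{a,b\}$ for $a\ne b$, and $L(a,a)$ is the color of
$\{a,\infty\}$. Every row and column of $L$ is a permutation of $V$.

Let $L_0(a,b)$ be the element of $V$ congruent to $a+b$ modulo $2s+1$. Its rows
are permutations of $V$, and so is its diagonal, because $2s+1$ is odd. Thus
$L_0$ records a one-factorization. Put
\[
  H\coloneqq\{(a,b)\in V\times V:|a+b|\le s\},
\]
so that $L_0(a,b)=a+b$ on $H$. Let $S$ be the set of edges recorded by the
cells outside $H$. There are $s(s+1)$ such cells, of which $2\lceil s/2\rceil$
lie on the diagonal. Hence
\[
  |S|=\frac{s(s+1)}{2}+\Bigl\lceil\frac s2\Bigr\rceil
  =\Bigl\lfloor\frac{n^2}{2}\Bigr\rfloor .
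\]

Suppose that $L$ records a one-factorization and agrees with $L_0$ outside $H$.
In each row and each column, $L$ and $L_0$ then take the same set of values on
$H$. So each of the sums
\[
  \sum_{(a,b)\in H}L(a,b)^2,\qquad
  \sum_{(a,b)\in H}a\,L(a,b),\qquad
  \sum_{(a,b)\in H}b\,L(a,b)
\]
is unchanged when $L$ is replaced by $L_0$. Expanding the square gives
$\sum_{(a,b)\in H}(L(a,b)-a-b)^2=0$, and so $L=L_0$. Thus $S$ is a defining
set, which settles the case $k=2n-1$.

For $k=2n-2$ with $n\ge2$, delete the perfect matching of color $-s$. Its edges
in $S$ correspond to the solutions of $a+b=s+1$ with $1\le a\le b\le s$, so
there are $\lceil s/2\rceil$ of them. The other
$s(s+1)/2=\lfloor(k+1)^2/8\rfloor$ edges of $S$ form a defining set in the
remaining graph. Indeed, a second extension there would give a second extension
in $K_{2n}$ when the deleted matching is restored.
\end{proof}

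\section{Concluding remarks}\label{sec:conclusion}

Theorems~\ref{thm:main} and~\ref{thm:factor} are exact for all values of their
parameters. In each case the threshold for uniqueness coincides with the
threshold beyond which the number of solutions is always even.

Above the threshold the number of solutions grows quickly: a graph on $v$
vertices with $3m$ edges that has a triangle decomposition has at least
$2^{m-\tau(v)}$ of them. For $m\le\tau(v)$ this is clear. For larger $m$ there
are at least two decompositions by Theorem~\ref{thm:main}, and some edge is
covered by different triangles in two of them. One of these triangles occurs in
at most half of all the decompositions. Deleting its edges and applying
induction proves the claim.

We have not determined the exact minimum size of a defining set over all
Steiner triple systems of a given order. Corollary~\ref{cor:sts} is attained
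for $v=9$ and $v=13$. For $v=7$ and $v=15$ it gives $2$ and $10$, whereas the
minimum sizes are $3$ and $11$~\cite{DMRS}. Equality holds exactly when some
graph with $3\tau(v)$ edges and a unique triangle decomposition has a
complement that also decomposes into triangles. We do not know whether this
happens for infinitely many $v$.

\end{document}
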